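\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\pref}{\mathrm{pref}}
\newcommand{\lft}{\mathsf{left}}
\newcommand{\rgt}{\mathsf{right}}
\newcommand{\cross}{\mathsf{cross}}
\newcommand{\ta}{\mathtt{a}}
\newcommand{\tb}{\mathtt{b}}

\title{Nearly Optimal Regular Expressions for\\ Quotients and Circular Shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Quotients, which include derivatives and the prefix and suffix closures, and circular shifts are classical operations that preserve regularity. We ask how large a regular expression for the result must be when the input is a regular expression of size $m$. Gruber and Holzer [Theoret.\ Comput.\ Sci., 2009] gave an $O(m^2)$ bound for quotients, and showed that the answer for the circular shift lies between $\Omega(m^2)$ and $O(m^3)$. This left a gap of a factor $m$ for both operations.

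We close the first gap up to polylogarithmic factors and the second up to constant factors. The worst-case size of a quotient is
\[
m\cdot 2^{\sqrt{2\log m}\;\pm\; O(\log\log m)},
\]
which is almost linear but exceeds $m\log^c m$ for every constant $c$. The worst-case size of a circular shift is $\Theta(m^2\log m)$. The lower bounds are unconditional and hold over fixed alphabets.

The upper bounds build on the clustering technique that Bille, G{\o}rtz, and Jessen developed for matching extended regular expressions. We show that the four path relations by which they summarize a cluster have short regular expressions, and we apply the clustering recursively. Each level of the recursion doubles the size, and the lower bound for quotients shows that this doubling is unavoidable.
\end{abstract}

\section{Introduction}
A regular expression $R$ describes a language $L(R)$ by means of characters, concatenation, union, and star. Many other operations preserve regularity, but applying them requires rewriting the expression. For instance, the prefixes of the strings in $(\ta(\ta\tb)^*\tb)^*$ are described by $(\ta(\ta\tb)^*\tb)^*(\epsilon\mid \ta(\ta\tb)^*(\epsilon\mid\ta))$. We study how much the expression must grow under the \emph{right quotient}, the \emph{left quotient}, and the \emph{circular shift}:
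\begin{align*}
LW^{-1}&=\{x : xy\in L\text{ for some }y\in W\},\\
W^{-1}L&=\{y : xy\in L\text{ for some }x\in W\},\\
\cyc(L)&=\{yx : xy\in L\}.
\end{align*}
Here $W$ is an arbitrary language. Taking $W=\Sigma^*$ gives the prefix closure $\pref(L)$ and the suffix closure. The left quotient by a single string is the \emph{derivative} of Brzozowski~\cite{Brz64}, which is a standard tool for building automata and matchers~\cite{Ant96,ORT09}.

For finite automata a quotient costs nothing, since it only changes the start or accepting states. This does not help for expressions, because converting an automaton back can take exponential size~\cite{EZ76}. Ellul, Krawetz, Shallit, and Wang~\cite{EKSW05} raised the general question of how language operations affect expression size. Intersection was later shown to cost exponential size, and complement doubly exponential size~\cite{GN12,GH08}.

Gruber and Holzer~\cite{GH09} showed that quotients and circular shifts are much cheaper. For an expression of size $m$, they proved that every quotient has an expression of size $O(m^2)$. They also proved that the circular shift has one of size $O(m^3)$, and that it may need size $\Omega(m^2)$. To our knowledge these bounds have not been improved, and no superlinear lower bound was known for quotients. See Table~\ref{tab:results}, and~\cite{GH15} for a survey of the area.

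\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l|c|c|l|}
\hline
Operation & Lower bound & Upper bound & \\
\hline
Quotient & $\Omega(m)$ (trivial) & $O(m^2)$ & \cite{GH09}\\
Quotient & $\Omega(m2^{\sqrt{2\log m}}/\log^{3/2}m)$ & $O(m2^{\sqrt{2\log m}}\log^{3/2}m)$ & \textbf{This paper}\\
\hline
Circular shift & $\Omega(m^2)$ & $O(m^3)$ & \cite{GH09}\\
Circular shift & $\Omega(m^2\log m)$ & $O(m^2\log m)$ & \textbf{This paper}\\
\hline
\end{tabular}
\caption{Worst-case size of the result for an input expression of size $m$.}
\label{tab:results}
\end{table}

\paragraph{Our Contributions}
\begin{itemize}
\item We show that the paths between any two states of a Thompson automaton are described by an expression of size $O(m\log m)$.
\item Using this inside a recursive clustering, we reduce the size of quotients from quadratic to almost linear. The construction extends to two-sided quotients.
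\item We prove a lower bound for quotients that matches up to polylogarithmic factors.
\item We determine the cost of the circular shift up to constant factors.
\end{itemize}

\subsection{Main Results}
The \emph{size} $|R|$ of an expression is the number of nodes in its parse tree, and logarithms are base $2$. Another common measure is the number of character occurrences. After simplification the two agree within a constant factor~\cite{EKSW05,GG10}, so our bounds hold for both.

\begin{theorem}\label{thm:upper}
Let $R$ be a regular expression of size $m\ge2$ and let $W$ be any language. Then $L(R)W^{-1}$ and $W^{-1}L(R)$ have regular expressions of size
\[
O\left(m\,2^{\sqrt{2\log m}}\log^{3/2}m\right).
\]
\end{theorem}

The middle factor, including the constant in its exponent, is necessary.

\begin{theorem}\label{thm:lower}
For every sufficiently large $m$ the following hold.
\begin{itemize}
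\item[(i)] There are an expression $R$ of size at most $m$ over four characters and a string $y$ such that every expression for $\pref(L(R))$ or for $L(R)\{y\}^{-1}$ has size $\Omega(m2^{\sqrt{2\log m}}/\log^{3/2}m)$.
\item[(ii)] There are an expression $R$ of size at most $m$ over $O(m)$ characters and a single character $\alpha$ such that every expression for $L(R)\{\alpha\}^{-1}$ has size $\Omega(m2^{\sqrt{2\log m}}/\log^{1/2}m)$.
\end{itemize}
\end{theorem}

Reversing an expression preserves its size and exchanges left and right quotients. Hence it suffices to treat right quotients, and we obtain the following.

\begin{corollary}
Over any alphabet with at least four characters, the worst-case expression size of each of quotient, derivative by a string, prefix closure, and suffix closure is $m2^{\sqrt{2\log m}\pm O(\log\log m)}$.
\end{corollary}

For the circular shift our bounds meet.

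\begin{theorem}\label{thm:shift}
If $R$ has size $m\ge 2$, then $\cyc(L(R))$ has an expression of size $O(m^2\log m)$. Over three characters, size $\Omega(m^2\log m)$ is necessary in the worst case.
\end{theorem}

\subsection{Technical Overview}
Our starting point is the matching algorithm of Bille, G{\o}rtz, and Jessen~\cite{BGJ25}. They mark the expensive nodes of a parse tree and close the marked set under lowest common ancestors. The tree then falls into clusters with at most one hole each. A cluster interacts with the rest of the automaton through four states $\theta,\phi,\theta',\phi'$, so it is summarized by four path relations. If $G(p)$ is the relation of the hole, the combined relation is
\begin{equation}\label{eq:bgj}
G_{\theta,\phi}\mid G_{\theta,\theta'}\,G(p)\,\bigl(G_{\phi',\theta'}\,G(p)\bigr)^*\,G_{\phi',\phi}.
\end{equation}
In~\cite{BGJ25} these relations are boolean matrices over the positions of a text. We keep the decomposition and represent them by regular expressions instead.

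The new difficulty is that expressions cannot share subexpressions, so every copy must be paid for. We observe that a cluster behaves like a line with one vertex for each star above its hole. Closed walks at either end of a line have expressions of linear size. Splitting the line in the middle, with a formula of the shape~\eqref{eq:bgj}, then gives size $O(m\log m)$ for all four relations, and from there for any pair of states. This already yields the upper bound for circular shifts.

A quotient consists of the paths from one state to a whole \emph{set} of states. We cut the tree into about $k$ clusters and split each path where it enters its final cluster. This takes $O(k)$ state-to-state expressions and two recursive copies of every cluster, one for each state through which it can be entered. Taking $k=2^t$ on level $t$ balances the two costs and gives about $\sqrt{2\log m}$ levels.

For the lower bound we consider walks on a line that may end anywhere. A block of the line can be approached from either side. We prove that an expression either contains separate subexpressions for the two approaches or pays for the whole distance from the block to the far end of the line. This gives essentially the recurrence of the upper bound.

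Several ingredients have older roots. Decompositions of formulas into pieces with one hole go back to Brent~\cite{Bre74}, and Myers~\cite{Mye92} decomposed Thompson automata into modules. Trading a constant factor per level against a large branching factor is familiar from formula balancing~\cite{BCE95} and reversible simulation~\cite{Ben89}. Assigning fixed endpoints to the subexpressions of an expression for walks is an idea of Ehrenfeucht and Zeiger~\cite{EZ76}.

\subsection{Outline}
Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:quadratic} describes a simple quadratic construction. Section~\ref{sec:improved} proves Theorem~\ref{thm:upper}, and Section~\ref{sec:twosided} extends it to two-sided quotients. Sections~\ref{sec:lower} and~\ref{sec:shift} prove Theorems~\ref{thm:lower} and~\ref{thm:shift}.

\section{Regular Expressions and Finite Automata}\label{sec:prelim}
\paragraph{Regular Expressions}
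The leaves of a parse tree are labeled by characters, $\epsilon$, or $\emptyset$. The internal nodes are concatenations and unions, which have two children, and stars, which have one. We write $R(v)$ for the subexpression at node $v$. The symbol $\emptyset$ is only a convenience: unless the language is empty, it can be removed without increasing the size.

\paragraph{Thompson NFA}
We use the following variant of Thompson's automaton~\cite{Tho68}, which we call the TNFA of $R$. Two states $\theta_v$ and $\phi_v$ \emph{belong} to each node $v$. If $v$ is a star, a third state $h_v$, its \emph{hub}, also belongs to $v$. The node $v$ \emph{owns} the following transitions, which are labeled $\epsilon$ unless $v$ is a leaf.
\begin{itemize}
\item A leaf labeled $\alpha\neq\emptyset$ owns $\theta_v\to\phi_v$, with label $\alpha$.
\item A union owns $\theta_v\to\theta_c$ and $\phi_c\to\phi_v$ for both children $c$.
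\item A concatenation with children $l,r$ owns $\theta_v\to\theta_l$, $\phi_l\to\theta_r$, and $\phi_r\to\phi_v$.
\item A star with child $c$ owns $\theta_v\to h_v$, $h_v\to\theta_c$, $\phi_c\to h_v$, and $h_v\to\phi_v$.
\end{itemize}
A path \emph{matches} the concatenation of its labels. Paths may repeat states and may have no transitions. The transitions owned by the subtree of $v$ form the \emph{subautomaton} of $v$. It can be entered only at $\theta_v$ and left only at $\phi_v$, and its paths from $\theta_v$ to $\phi_v$ match exactly the strings of $L(R(v))$. The start and accepting states of the TNFA are the two states $\theta_v,\phi_v$ of the root. Reversing all transitions gives the TNFA of the reversed expression.

\section{A Quadratic Construction}\label{sec:quadratic}
Let $S$ be the set of states from which some path to the accepting state matches a string in $W$. Then $L(R)W^{-1}$ is the set of strings that match a path from the start state to $S$. From now on we forget $W$ and let $S$ be an arbitrary set of states.

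The paths from $\theta_v$ to $S$ within the subautomaton of $v$ are described by an expression $Q(v)$ built bottom-up. We take $\emptyset$ at a leaf, $Q(l)\mid Q(r)$ at a union, $Q(l)\mid R(l)Q(r)$ at a concatenation, and $R(v)Q(c)$ at a star. We add the alternative $\epsilon$ if $\theta_v\in S$, and the alternative $R(v)$ if another state belonging to $v$ is in $S$. The size is $O(\sum_v|R(v)|)=O(m^2)$, which recovers the bound of~\cite{GH09}. The construction is wasteful on deeply nested stars, since a node is copied once for each star above it.

\section{The Improved Construction}\label{sec:improved}

\subsection{Clustering}
A \emph{cluster} is a connected set $C$ of nodes of the parse tree such that at most one node outside $C$ has its parent in $C$. That node, if it exists, is the \emph{hole} of $C$. Let $u$ be the root of $C$ and $p$ its hole. The automaton $A_C$ consists of the transitions owned by nodes of $C$. Its states are those belonging to nodes of $C$, together with $\theta_p$ and $\phi_p$.

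The \emph{entry states} of $C$ are $\theta=\theta_u$ and $\phi'=\phi_p$, and the \emph{exit states} are $\phi=\phi_u$ and $\theta'=\theta_p$. Together they are the \emph{boundary states}. A cluster without a hole has only $\theta$ and $\phi$. In $A_C$, no transition enters an entry state and none leaves an exit state. We write $L_C(x,y)$ for the set of strings matching a path from $x$ to $y$ in $A_C$, and $L_C(x,S)$ for the union of these sets over the states $y\in S$ of $A_C$.

The next lemma is the clustering of~\cite{BGJ25} for an arbitrary set of marked nodes.

\begin{lemma}\label{lem:cluster}
Let $C$ be a cluster and let $M\subseteq C$. There are a set $X$ of $O(|M|+1)$ states of $A_C$ and $O(|M|+1)$ disjoint clusters $D_i\subseteq C\setminus M$, called the \emph{parts}, with the following properties.
\begin{itemize}
\item[(i)] $X$ contains all states of $A_C$ that belong to a node of $M$ or to the hole of $C$. The states of $A_{D_i}$ that lie in $X$ are exactly the boundary states of $D_i$.
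\item[(ii)] Each state outside $X$ lies in one $A_{D_i}$, and so do all transitions incident to it.
\item[(iii)] Only $O(|M|+1)$ transitions of $A_C$ lie in no $A_{D_i}$, and their endpoints are in $X$.
\end{itemize}
Moreover, for every $\ell\geq1$ there is a set of at most $|C|/\ell$ nodes such that, if $M$ contains it, every part has at most $\ell$ nodes.
\end{lemma}
\begin{proof}
Add the parent of the hole, if there is one, to $M$, and close the set under lowest common ancestors. The result $M'$ has at most $2|M|+1$ nodes. The parts are the components of $C\setminus M'$. The root of a part is the root of $C$ or a child of a node in $M'$, so there are at most $2|M'|+1$ parts. A node outside a part $D$ whose parent is in $D$ must be in $M'$. Two such nodes would have their lowest common ancestor in $D$, contradicting closure. Thus each part is a cluster.

Let $X$ consist of the states belonging to nodes of $M'$, and the states $\theta_v,\phi_v$ where $v$ is the root of $C$ or a child of a node of $M'$. This gives (i). The transitions in no part are those owned by $M'$, which gives (iii). A state outside $X$ is either the hub of a node in a part or belongs to a non-root node of a part. Its incident transitions are owned by that node or its parent, and in the case of a hub only by the node itself. This gives (ii).

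For the last claim, process $C$ bottom-up. Whenever more than $\ell$ nodes remain in the subtree of the current node, select that node and cut off the subtree. Each selection removes more than $\ell$ nodes, and deleting the selected nodes from $C$ leaves components with at most $\ell$ nodes.
\end{proof}

\subsection{Path Expressions}
A \emph{line} has vertices $1,\dots,d$, a loop labeled $N_i$ at each vertex $i$, and, for $i<d$, an edge from $i$ to $i+1$ labeled $F_i$ and an edge from $i+1$ to $i$ labeled $B_i$. The labels are regular expressions, and the language of a walk is the concatenation of its labels.

\begin{lemma}\label{lem:line}
Consider a line whose labels have total size $s$, and let $x,y\in\{1,d\}$. The walks from $x$ to $y$ are described by an expression $Y_{x,y}$ of size $O(s\log(d+1))$.
\end{lemma}
\begin{proof}
Among the walks that stay in the interval $[i,j]$, let $\lft(i,j)$ describe those from $i$ to $i$, $\rgt(i,j)$ those from $j$ to $j$, and $\cross(i,j)$ those from $i$ to $j$. For $i=j$ all three are $N_i^*$. For $i<j$ we take
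\begin{align*}
\lft(i,j)&=\bigl(N_i\mid F_i\,\lft(i+1,j)\,B_i\bigr)^*,\\
\rgt(i,j)&=\bigl(N_j\mid B_{j-1}\,\rgt(i,j-1)\,F_{j-1}\bigr)^*.
\end{align*}
Both use each label in $[i,j]$ once. Let $k=\lfloor(i+j)/2\rfloor$. Splitting a walk from $i$ to $j$ at every step between $k$ and $k+1$ gives
\[
\cross(i,j)=\cross(i,k)\;F_k\;\bigl(\lft(k+1,j)\,B_k\,\rgt(i,k)\,F_k\bigr)^*\;\cross(k+1,j).
\]
Apart from the two recursive terms, this uses each label in $[i,j]$ at most twice. The recursion has $O(\log(d+1))$ levels and the intervals on a level are disjoint, so each level contributes $O(s)$. Walks from $d$ to $1$ are symmetric.
\end{proof}

\begin{lemma}\label{lem:four}
Let $C$ be a cluster with $s$ nodes, $x$ an entry state, and $y$ an exit state. Then $L_C(x,y)$ has an expression of size $O(s\log(s+1))$.
\end{lemma}
\begin{proof}
If $C$ has no hole, its own subexpression will do. Otherwise, call the path from the root $u$ to the parent of the hole $p$ the \emph{spine}. Let $v_1,\dots,v_d$ be the stars on the spine from the top down, and put $v_{d+1}=p$. Let $u_0=u$, and let $u_i$ be the child of $v_i$ for $1\le i\le d$. Let $C_i$ be the subtree of $u_i$ with the subtree of $v_{i+1}$ removed. It is empty if $u_i=v_{i+1}$.

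The spine nodes in $C_i$ are unions and concatenations. Hence the transitions owned by $C_i$ contain no path from $\phi_{v_{i+1}}$ to $\theta_{v_{i+1}}$, and the other three kinds of path are described as follows.
\begin{itemize}
\item From $\theta_{u_i}$ to $\phi_{u_i}$: the expression $N_i$ obtained from $R(u_i)$ by replacing $R(v_{i+1})$ with $\emptyset$.
\item From $\theta_{u_i}$ to $\theta_{v_{i+1}}$: the top-down concatenation $F_i$ of the left operands of those concatenations in $C_i$ at which the spine goes right.
\item From $\phi_{v_{i+1}}$ to $\phi_{u_i}$: the bottom-up concatenation $B_i$ of the right operands of those concatenations in $C_i$ at which the spine goes left.
\end{itemize}
An empty concatenation is $\epsilon$. These expressions have size $O(|C_i|+1)$, so their total size is $O(s)$. If $d=0$ we are done.

Otherwise, split a path of $A_C$ at its visits to the hubs of $v_1,\dots,v_d$. Between consecutive visits it returns to the same hub, moves from the hub of $v_i$ to that of $v_{i+1}$, or moves back. These pieces are described by $N_i$, $F_i$, and $B_i$, respectively. So the hubs form a line, and with the expressions of Lemma~\ref{lem:line} we get
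\begin{align*}
L_C(\theta,\phi)&=L(N_0\mid F_0Y_{1,1}B_0), & L_C(\theta,\theta')&=L(F_0Y_{1,d}F_d),\\
L_C(\phi',\phi)&=L(B_dY_{d,1}B_0), & L_C(\phi',\theta')&=L(B_dY_{d,d}F_d).
\end{align*}
Since $d\le s$, the size bound follows.
\end{proof}

\begin{lemma}\label{lem:path}
Let $C$ be a cluster with $s$ nodes and let $x,y$ be any states of $A_C$. Then $L_C(x,y)$ has an expression $P_C(x,y)$ of size $O(s\log(s+1))$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:cluster}, marking the at most two nodes of $C$ to which $x$ and $y$ belong. Then $x,y\in X$. Split a path from $x$ to $y$ at all its visits to $X$. Each piece is a single transition outside the parts, or a path in some $A_{D_i}$ from an entry state to an exit state. Thus $L_C(x,y)$ is the language of an automaton with state set $X$ and $O(1)$ edges, labeled by characters, $\epsilon$, or expressions from Lemma~\ref{lem:four}. Since $|X|=O(1)$, state elimination gives an expression with $O(1)$ copies of the labels and $O(1)$ further nodes.
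\end{proof}

\subsection{Construction}
Let $s_t=2^{t(t+1)/2}$, so that $s_0=1$ and $s_t=2^ts_{t-1}$. For each cluster $C$ with $|C|\le s_t$ and each state $x$ of $A_C$, we construct an expression $Q_t(C,x)$ for $L_C(x,S)$. If $t=0$, we take the union of $P_C(x,y)$ over the $O(1)$ states $y\in S$ of $A_C$. Otherwise we proceed in three steps.

\begin{description}
\item[Step 1: Cluster.] Mark the nodes given by the last claim of Lemma~\ref{lem:cluster} for $\ell=s_{t-1}$. Also mark the node to which $x$ belongs, if it is in $C$. At most $2^t+1$ nodes are marked. We obtain a set $X$ of $O(2^t)$ states with $x\in X$, and $O(2^t)$ parts $D_i$ with at most $s_{t-1}$ nodes each.
\item[Step 2: Recurse.] Construct $Q_{t-1}(D_i,y)$ for each part $D_i$ and each of its at most two entry states $y$.
\item[Step 3: Combine.] Writing $\bigcup$ for a union of expressions, return
\[
Q_t(C,x)=\bigcup_{y\in X\cap S}P_C(x,y)\quad\Big|\quad\bigcup_i\ \bigcup_{y\text{ entry state of }D_i}P_C(x,y)\;Q_{t-1}(D_i,y).
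\]
\end{description}

\subsection{Correctness}
\begin{lemma}
$Q_t(C,x)$ describes $L_C(x,S)$.
\end{lemma}
\begin{proof}
We use induction on $t$. The case $t=0$ is immediate. For $t>0$, each $A_{D_i}$ is contained in $A_C$, so every string of $Q_t(C,x)$ matches a path from $x$ to $S$ in $A_C$.

Conversely, consider such a path. It starts in $X$, so it has a last visit to $X$, say at $y$. If the path ends there, its string is in $P_C(x,y)$ with $y\in X\cap S$. Otherwise, by Lemma~\ref{lem:cluster}(ii), the rest of the path lies in a single $A_{D_i}$. By Lemma~\ref{lem:cluster}(i), $y$ is a boundary state of $D_i$. It is an entry state, because a transition of $A_{D_i}$ leaves it. By induction the string is in $P_C(x,y)Q_{t-1}(D_i,y)$.
\end{proof}

\subsection{Analysis}
\begin{lemma}\label{lem:size}
There is a constant $c$ such that $|Q_t(C,x)|\le c\,(t+1)^3\,2^t\,|C|$ for all $t$, $C$, and $x$.
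\end{lemma}
\begin{proof}
For $t=0$ this holds if $c$ is large enough. Let $t>0$. Step 3 uses $O(2^t)$ path expressions. By Lemma~\ref{lem:path}, each has size $O(|C|\log(s_t+1))=O(t^2|C|)$. Together with the new operators they contribute at most $c\,t^22^t|C|$, again for large enough $c$. The parts are disjoint and each is used at most twice. By induction, the recursive terms therefore contribute at most $2\cdot c\,t^32^{t-1}|C|$. Finally, $t^3+t^2\le(t+1)^3$.
\end{proof}

The whole parse tree is a cluster with $m$ nodes. Let $t$ be minimal with $m\le s_t$. Then $(t-1)^2\le t(t-1)<2\log m$, so $t<\sqrt{2\log m}+1$. Applying Lemma~\ref{lem:size} with $x$ the start state proves Theorem~\ref{thm:upper}.

\section{Two-Sided Quotients}\label{sec:twosided}
The two-sided quotient $V^{-1}LW^{-1}$ includes the set of all substrings of $L$ as a special case. Applying Theorem~\ref{thm:upper} twice would square the overhead, but one extra logarithmic factor suffices.

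\begin{theorem}
If $R$ has size $m\ge2$, then for all languages $V$ and $W$, the language $V^{-1}L(R)W^{-1}$ has an expression of size $O(m2^{\sqrt{2\log m}}\log^{5/2}m)$.
\end{theorem}
\begin{proof}
Let $S$ be as before, and let $S'$ be the set of states reachable from the start state on a string of $V$. We must describe the paths from $S'$ to $S$. We do so recursively for a cluster $C$. A single node needs size $O(1)$. Otherwise, apply Lemma~\ref{lem:cluster} with $\ell=|C|/2$. This gives $O(1)$ states $X$ and $O(1)$ parts with at most $|C|/2$ nodes each.

A path that avoids $X$ lies in one part, so we include the recursive expression of each part once. For each $y\in X$ we also include an expression for the paths from $S'$ to $y$, followed by one for the paths from $y$ to $S$. By Lemma~\ref{lem:size} and reversal, these have size $O(|C|2^{\sqrt{2\log m}}\log^{3/2}m)$. There are $O(\log m)$ levels of recursion, and the clusters on each level are disjoint.
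\end{proof}

\section{Lower Bound for Quotients}\label{sec:lower}
We first prove a lower bound for a combinatorial structure, and then extract that structure from an arbitrary expression for a suitable quotient.

\subsection{Walk Trees}
A \emph{walk} on the heights $\{0,\dots,n-1\}$ moves up or down by one in each step. A step from $h$ to $h+1$ is called the \emph{ascent} $h$. A \emph{walk tree} is a finite rooted tree in which every node $v$ has a height $x(v)$ and every non-root node has a set $U(v)$ of ascents. The root has height $0$ or $n-1$. The \emph{cost} of the tree is $\sum_v|U(v)|$.

The tree \emph{covers} a walk $w$ if there are a downward path $v_0,\dots,v_k$ from the root and times $0=\tau_0\le\dots\le\tau_k=|w|$ such that
\begin{itemize}
\item $w$ is at height $x(v_i)$ at time $\tau_i$, for every $i$, and
\item all ascents of $w$ between times $\tau_{i-1}$ and $\tau_i$ are in $U(v_i)$, for every $i\ge1$.
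\end{itemize}
The tree is \emph{complete} if it covers every walk that starts at the height of the root. Let $f(n)$ be the minimum cost of a complete walk tree. Some walk uses every ascent, so $f(n)\ge n-1$.

\begin{lemma}\label{lem:doubling}
Let $2\le\ell\le n$, $K=\lfloor n/\ell\rfloor$, and $0<g\le f(\ell)$. Then
\[
\text{(i) }\ f(n)\ge(K-1)\,g\qquad\text{and}\qquad\text{(ii) }\ f(n)\ge\bigl(K-1-\lceil 2g/\ell\rceil\bigr)\,2g.
\]
\end{lemma}
\begin{proof}
Take a complete walk tree. Let $e$ be the height of its root and $e'$ the other end of the line. Starting at $e$, form $K$ disjoint blocks of $\ell$ consecutive heights, numbered $0,\dots,K-1$. We charge each node to the block containing its height.

Fix a block $J$ with number $j\ge1$. The heights outside $J$ form a \emph{near side}, which contains $e$, and a \emph{far side}. A node with height in $J$ is \emph{near} or \emph{far} according to the side of its closest ancestor with height outside $J$.

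The near nodes form a walk tree $T_{\rm near}$ on $J$ as follows. Add a new root whose height is the near end of $J$. Attach to it every near node whose parent has height outside $J$, keep the other parent relations, and discard all ascents not within $J$. Define $T_{\rm far}$ likewise from the far nodes and the far end of $J$. The two trees use disjoint sets of nodes charged to $J$.

We claim that $T_{\rm near}$ is complete. Let $w$ be a walk in $J$ from its near end. Prepend the direct walk from $e$, and let $\sigma$ be the time at which $w$ now begins. Take nodes $v_0,\dots,v_k$ and times $\tau_0,\dots,\tau_k$ covering the extended walk. Let $v_i$ be the last of these nodes with height outside $J$. The walk is on the near side before time $\sigma$ and in $J$ from then on, so $\tau_i<\sigma\le\tau_{i+1}$. Hence $v_{i+1},\dots,v_k$ are near, and together with the new root they cover $w$. This proves the claim, so each of the $K-1$ blocks with $j\geq1$ is charged at least $g$. This gives (i).

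For (ii), suppose $1\le j\le K-1-\lceil2g/\ell\rceil$, so that the far side has at least $2g$ heights. We show that $J$ is charged at least $2g$. Let $w$ be a walk in $J$ from its far end. Prepend the walk that goes directly from $e$ to $e'$ and directly back to the far end of $J$. Let $\sigma'$ be the time of the visit to $e'$, and define $\sigma$, the covering, and $v_i$ as above. Again $\tau_i<\sigma$. There are two cases.
\begin{description}
\item[Case 1: $x(v_i)$ is on the far side.] The walk stays on the far side from time $\tau_i$ until just before $\sigma$, so $\tau_{i+1}\ge\sigma$. The nodes $v_{i+1},\dots,v_k$ are far, and $T_{\rm far}$ covers $w$.
\item[Case 2: $x(v_i)$ is on the near side.] Then $\tau_i<\sigma'$. Let $r>i$ be the first index with $\tau_r\ge\sigma'$. The height $x(v_{r-1})$ is in $J$ or on the near side, and $x(v_r)\in J$. So between times $\tau_{r-1}$ and $\tau_r$ the walk travels from $J$ to $e'$ and back. It makes every ascent between $J$ and $e'$, and therefore $|U(v_r)|\ge2g$.
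\end{description}
If Case 2 occurs for some $w$, then a single node charges $2g$ to $J$. Otherwise $T_{\rm far}$ is also complete, and the two trees charge at least $g$ each.
\end{proof}

\begin{lemma}\label{lem:f}
$f(n)=\Omega\bigl(n\,2^{\sqrt{2\log n}}/\sqrt{\log n}\bigr)$.
\end{lemma}
\begin{proof}
Fix an integer $T\ge2$. Let $n_0=2$, $n_{t+1}=T2^{t+1}n_t$, and $\rho_t=2^{t-1}(1-1/T)^t$. We show by induction that $f(n_t)\ge\rho_tn_t$. For $t=0$ this says $f(2)\ge1$. For the step, apply Lemma~\ref{lem:doubling}(ii) with $\ell=n_t$, $g=\rho_tn_t$, and $K=T2^{t+1}$. Since $1+\lceil2\rho_t\rceil\le1+2^t\le K/T$, we get
\[
f(n_{t+1})\ge K(1-1/T)\cdot2\rho_tn_t=\rho_{t+1}n_{t+1}.
\]
Now take $t=T$ and use $(1-1/T)^T\ge1/4$. This shows that $\nu_T=2\,T^T2^{T(T+1)/2}$ satisfies $f(\nu_T)\ge\nu_T2^T/8$.

Given a large $n$, choose the largest $T$ with $2\nu_T\le n$. By Lemma~\ref{lem:doubling}(i),
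\[
f(n)\ge(\lfloor n/\nu_T\rfloor-1)\,\nu_T2^T/8\ge n2^T/24.
\]
Put $T'=T+1$. Since $n<2\nu_{T'}$, we have
\[
2\log n<T'(T'+1)+2T'\log T'+4\le(T'+\log T'+2)^2.
\]
Thus $2^{\sqrt{2\log n}}\le8(T+1)2^T$. Also $T\le\sqrt{2\log n}$, and the lemma follows.
\end{proof}

\subsection{Four Characters}
We read a string $w$ over $\{\ta,\tb\}$ as a walk, with $\ta$ going up and $\tb$ going down. Let $\Delta(w)$ be the number of $\ta$'s minus the number of $\tb$'s. Choose distinct codes $c_0,\dots,c_{n-1}\in\{\ta,\tb\}^\lambda$, where $\lambda=\lceil\log n\rceil$, and define
\[
R_{n-1}=(\#c_{n-1}\$)^*,\qquad R_i=(\ta R_{i+1}\tb\mid\#c_i\$)^*\quad(0\le i<n-1),\qquad R=R_0\tb^*.
\]
The size of $R$ is $\Theta(n\log n)$. For a walk $w$ from $0$ that stays in $\{0,\dots,n-1\}$, let $z_w=w\#c_{\Delta(w)}$. Let $L$ be either $\pref(L(R))$ or $L(R)\{\$\tb^n\}^{-1}$. In both cases $L$ has the following properties.
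\begin{itemize}
\item[(a)] The strings of $L$ in $\{\ta,\tb\}^*\#\{\ta,\tb\}^\lambda$ are exactly the strings $z_w$.
\item[(b)] No string of $L$ contains two occurrences of $\#$ but no $\$$.
\end{itemize}
Indeed, $z_w\$\tb^n\in L(R)$ for every such $w$, and $L\subseteq\pref(L(R))$. In a string of $L(R)$, each $\#$ is followed by a code and $\$$. The part before the first $\#$ is a walk from $0$ within $\{0,\dots,n-1\}$, and it ends at the height named by the first code.

\begin{lemma}\label{lem:extract}
Every expression $E$ for $L$ has at least $f(n)$ leaves.
\end{lemma}
\begin{proof}
For each $w$, fix an accepting path $\pi_w$ for $z_w$ in the TNFA of $E$. Call a leaf \emph{terminal} if some $\pi_w$ reads $\#$ on its transition. Call a state \emph{early} if some $\pi_w$ visits it before reading $\#$, and \emph{late} if some $\pi_w$ visits it afterwards. No state is both, since splicing the two paths at that state would contradict (b).

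Suppose that an early state $q$ is reached after reading $y$ on $\pi_w$ and after reading $y'$ on $\pi_{w'}$, in both cases before $\#$. Splicing shows that $z_w$ remains in $L$ when its prefix $y$ is replaced by $y'$. By (a), $\Delta(y)=\Delta(y')$. We call this common value the \emph{height} of $q$.

A terminal leaf has no star as an ancestor, because the hub of that star would be both early and late. Call a concatenation node \emph{active} if its right subtree contains a terminal leaf. If $v$ is active with left child $l$, then $\phi_l$ is early. The subtree of $l$ therefore contains no terminal leaf, as $\phi_l$ would otherwise be late. So it contains no active node either. It follows that the left subtrees of the active nodes are pairwise disjoint.

We now build a walk tree. Its nodes are a new root of height $0$, the active nodes, and the terminal leaves. The parent of $v$ is the closest active node that has $v$ in its right subtree, or the new root if there is none.
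\begin{itemize}
\item For an active node $v$ with left child $l$, let $x(v)$ be the height of $\phi_l$. Let $U(v)$ be the set of ascents that the paths $\pi_w$ read, before $\#$, in the subautomaton of $l$.
\item For a terminal leaf $v$, let $x(v)$ be the height of $\theta_v$ and let $U(v)=\emptyset$.
\end{itemize}
Since heights of early states are unique, each leaf of $E$ reads at most one ascent. By disjointness, the cost of the walk tree is at most the number of leaves of $E$.

It remains to check completeness. Let $w$ be a walk from $0$, and let $v_k$ be the terminal leaf used by $\pi_w$. Let $v_1,\dots,v_{k-1}$ be its ancestors in the walk tree other than the root, from the top down. All ancestors of $v_k$ in the parse tree are unions and concatenations. Hence, before reading $\#$, the path $\pi_w$ crosses the subautomata of the left children of $v_1,\dots,v_{k-1}$ in this order, and uses only $\epsilon$-transitions elsewhere. Let $\tau_i$ be the number of characters read when it leaves the $i$th of these subautomata, and let $\tau_k=|w|$. These nodes and times cover $w$.
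\end{proof}

Given $m$, take the largest $n$ with $|R|\le m$. Then $n=\Theta(m/\log m)$ and $\sqrt{2\log n}=\sqrt{2\log m}-o(1)$. Lemmas~\ref{lem:f} and~\ref{lem:extract} now give Theorem~\ref{thm:lower}(i).

\subsection{Quotient by a Single Character}
For Theorem~\ref{thm:lower}(ii) we use the characters $a_0,\dots,a_{n-2}$, $t_0,\dots,t_{n-1}$, and $\$$. Let
\[
R'_{n-1}=(t_{n-1}\$)^*,\qquad R'_i=(a_iR'_{i+1}\mid t_i\$)^*\quad(0\le i<n-1),\qquad L'=L(R'_0)\{\$\}^{-1}.
\]
The size of $R'_0$ is $O(n)$. For a walk $w$ from $0$ to height $i$, let $z_w$ consist of a character $a_h$ for each ascent $h$ of $w$, in order, followed by $t_i$. Descents are not written. We have $z_w\in L'$.

For a string $y$ over the characters $a_h$, define its \emph{level} to be $h+1$ if it ends in $a_h$, and $0$ if it is empty. If $ya_h$ or $yt_h$ is a prefix of a string in $L'$, then $h$ is at most the level of $y$. Also, no string of $L'$ contains two $t$-characters but no $\$$.

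Let $E$ be an expression for $L'$. We follow the proof of Lemma~\ref{lem:extract}, with the $t$-characters in the role of $\#$. As before, no state is both early and late, no terminal leaf lies below a star, and the left subtrees of active nodes are disjoint.

Only the definition of heights changes. The height $x(q)$ of an early state $q$ is now the minimum level of a string over the characters $a_h$ that matches a path from the start state to $q$. Suppose that $\pi_w$ visits $q$ after reading $y$, and that the next character it reads is $a_h$ or $t_h$. Splicing in a string of minimum level shows that $h\le x(q)$, and $x(q)$ is at most the level of $y$. At this point $w$ descends from the level of $y$ to $h$, possibly in zero steps, so it passes through height $x(q)$. Moreover, $x$ does not increase along $\epsilon$-transitions between early states. We can therefore assign nondecreasing times of $w$ to the visits of $\pi_w$ before its $t$-character, such that $w$ is at height $x(q)$ at the time assigned to a visit of $q$. The ascents between two such times are exactly those read between the two visits.

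Build the walk tree as before, giving a terminal leaf labeled $t_i$ the height $i$. Each leaf of $E$ reads at most one ascent, namely the one given by its label. The assigned times, together with $\tau_k=|w|$ for the terminal leaf, show that the tree is complete. Hence $|E|\ge f(n)$. Taking $n=\Theta(m)$ in Lemma~\ref{lem:f} proves Theorem~\ref{thm:lower}(ii).

\section{Circular Shift}\label{sec:shift}

\subsection{Upper Bound}
Let $C$ be the whole parse tree of $R$, with start state $\theta$ and accepting state $\phi$. We have $xy\in L(R)$ if and only if there is a state $q$ with $x\in L_C(\theta,q)$ and $y\in L_C(q,\phi)$. Hence $\cyc(L(R))$ is described by
\[
\bigcup_q P_C(q,\phi)\,P_C(\theta,q).
\]
There are at most $3m$ states, so by Lemma~\ref{lem:path} this expression has size $O(m^2\log m)$.

\subsection{Lower Bound}
Let $Z_d=\epsilon$ and $Z_i=(\ta Z_{i+1}\tb)^*$ for $0\le i<d$. Then $Z_0$ describes the walks from $0$ to $0$ on $\{0,\dots,d\}$. Let $R=\#Z_0$, which has size $O(d)$, and let $L=\cyc(L(R))$. The strings of $L$ are the strings $w\#w'$ such that, for some $i$, $w$ is a walk from $i$ to $0$ and $w'$ is a walk from $0$ to $i$, both on $\{0,\dots,d\}$. In particular, every string in $L$ has exactly one $\#$ and equally many $\ta$'s and $\tb$'s.

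\begin{lemma}\label{lem:shift}
Every expression $E$ for $L$ has $\Omega(d^2\log d)$ leaves.
\end{lemma}
\begin{proof}
Call a starred subexpression of $E$ \emph{maximal} if it lies below no other star. Maximal starred subexpressions are pairwise disjoint. For $\ell\ge1$, $j\ge0$, and $j+\ell<i\le d$, consider the string
\[
z=\ta^{d-i}\,\tb^{d-j}\,(\ta^\ell\tb^\ell)^{|E|}\,\tb^j\,\#\,\ta^i\in L.
\]
Its part before $\#$ is a walk that starts at height $i$, touches $d$, makes $|E|$ \emph{sweeps} of the window $[j,j+\ell]$, and descends to $0$.

An accepting path for $z$ crosses each maximal starred subexpression, and each leaf outside them, at most once. This splits $z$ into at most $|E|$ factors, so some sweep $\ta^\ell\tb^\ell$ lies within one factor $y$. That factor is matched by a maximal starred subexpression $G$. The $\ell$ characters $\ta$ of the sweep are read on distinct transitions, since otherwise we could cut out a nonempty run of $\ta$'s and remain in $L$. So $G$ has at least $\ell$ leaves.

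Write $z=xyx'$. Since $G$ also matches $\epsilon$, we have $xx'\in L$. Therefore $y$ contains no $\#$ and $\Delta(y)=0$, so $y$ starts and ends at the same height $h$. Until the last sweep ends, the walk stays at or above $j$. From the start of the first sweep on, it stays at or below $j+\ell$. Hence $h\in[j,j+\ell]$. As $h<i$, the prefix $x$ begins with $\ta^{d-i}$. The suffix $x'$ ends with $\#\ta^i$.

We claim that $G$ determines the pair $(i,h)$. Suppose that $G$ arises from two such strings, with data $x_1,x_1',i_1,h_1$ and $x_2,x_2',i_2,h_2$. Then $x_1x_2'\in L$. This string ends with $\#\ta^{i_2}$, so its first part is a walk from height $i_2$ that never exceeds $d$. It begins with $\ta^{d-i_1}$, so $i_2\le i_1$. By symmetry, $i_1=i_2$. Both $x_1x_2'$ and $x_2x_2'$ have equally many $\ta$'s and $\tb$'s, so $\Delta(x_1)=\Delta(x_2)$ and hence $h_1=h_2$.

Fix $i$ and $\ell$. There are $\lfloor i/(\ell+1)\rfloor$ pairwise disjoint windows $[j,j+\ell]$ below $i$. By the claim, they give that many distinct maximal starred subexpressions associated with $i$, each with at least $\ell$ leaves. Summing over $\ell$, the subexpressions associated with $i$ have at least
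\[
\sum_{\ell\ge1}\Bigl\lfloor\frac{i}{\ell+1}\Bigr\rfloor\ge i\ln i-2i
\]
leaves in total. Different values of $i$ have different subexpressions, so summing over $i\le d$ gives $\Omega(d^2\log d)$.
\end{proof}

Taking $d=\Theta(m)$ completes the proof of Theorem~\ref{thm:shift}.

\section{Concluding remarks}
A cluster decomposition designed for fast matching also gives nearly optimal expressions for quotients and asymptotically optimal expressions for circular shifts. Some finer questions remain. For quotients, our bounds differ by a factor $\log^3m$ over fixed alphabets and by a factor $\log^2m$ over unbounded ones. Our lower bounds use at least three characters, and the one for the quotient by a single character uses a growing alphabet. We have not determined whether the same bounds hold over two characters.

\end{document}
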